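# Inflexibility and flexibility of 1-pseudoconcave CR submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brinkschulte and Hill proved that small compactly supported deformations of a 2-pseudoconcave quadric remain embeddable. We prove this under a strictly weaker hypothesis in every codimension. The hypothesis covers all Lorentzian hyperquadrics of dimension at least 7. In contrast, every 1-pseudoconcave submanifold of CR dimension 2 has arbitrarily small deformations, with arbitrarily small support, that are not locally embeddable. Together these results settle the question for all nondegenerate hyperquadrics.

## 1. Introduction

A CR structure on $M$ is a smooth involutive subbundle $V\subset\mathbb CTM$ with $V\cap\overline V=0$. A generic submanifold $M\subset\mathbb C^{n+d}$ of codimension $d$ carries the structure $V_0=T^{0,1}M$. It is *$q$-pseudoconcave* if its Levi form has at least $q$ negative eigenvalues in every nonzero characteristic codirection.

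Following [BH1], $M$ is *flexible* if there are CR structures $V_a\to V_0$ in $C^\infty$, equal to $V_0$ outside a fixed compact set, none of which embeds in a complex Euclidean space. Otherwise it is *inflexible*. In [BH1] the parameter may run through a sequence, while [BH3] uses smooth families.

**Previous results.** The main theorem of [BH1] states that 2-pseudoconcave quadrics are inflexible. This was extended to all 2-pseudoconcave submanifolds of $\mathbb C^{n+d}$ in [BH3]. A projective version, again for 2-pseudoconcave manifolds, is in [BHN]. In the other direction, Jacobowitz and Treves [JT] constructed non-embeddable Lorentzian structures, but without compact support. The examples in [BH2] are not compactly supported deformations either. To my knowledge, the following questions were open.

1. What happens for quadrics that are only 1-pseudoconcave, even in codimension one [BH2]?
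2. Can locally non-embeddable Lorentzian deformations have compact support [BH1, BH2]?
3. Is any 1-pseudoconcave submanifold of Euclidean space flexible [BH3]?

**New results.** Let $H=(H_1,\dots,H_d)$ be Hermitian forms on $\mathbb C^n$, and put
$$M_H=\{(z,w)\in\mathbb C^n\times\mathbb C^d:\operatorname{Im}w=H(z)\},\qquad H_\xi=\textstyle\sum\xi_aH_a .$$
Our hypothesis is the following.

**(H)** $M_H$ is 1-pseudoconcave, and the set of $\xi\in\mathbb R^d$ for which $H_\xi$ has exactly one negative eigenvalue lies in an open half-space $\{\xi\cdot T>0\}$.

The quadric is 2-pseudoconcave precisely when this set is empty.

**Theorem A.** *Assume (H), and let $K\subset M_H$ be compact. There are an integer $k'$ and a compact set $K'$ with the following property. Every CR structure $V$ that equals $V_0$ outside $K$ and is sufficiently $C^{k'}$-close to $V_0$ has a CR embedding $\Phi_V$ into $\mathbb C^{n+d}$ that equals the inclusion outside $K'$. As $V\to V_0$ in $C^\infty$, $\Phi_V$ tends to the inclusion in $C^\infty$, and each smooth CR function $f$ on $M_H$ is the $C^\infty$ limit of $V$-CR functions equal to $f$ outside $K'$.*

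For $d=1$, condition (H) says that $H$ is indefinite of rank at least 3. Products of $d$ Lorentzian hyperquadrics of dimension at least 7 satisfy (H) and are not 2-pseudoconcave. So Theorem A strictly extends [BH1] in every codimension. Section 3.6 gives a local version for arbitrary submanifolds.

The half-space condition cannot be dropped.

**Theorem B.** *Let $M\subset\mathbb C^{2+d}$ be generic and 1-pseudoconcave, of CR dimension 2. Let $U\subset M$ be open and nonempty. There are CR structures, arbitrarily $C^\infty$-close to $V_0$ and equal to $V_0$ outside a fixed compact subset of $U$, that are not locally embeddable at any point of a nonempty open set.*

**Corollary.** *A nondegenerate hyperquadric $M_H$ is flexible if and only if $n=1$ or $H$ has signature $(1,1)$.*

The indefinite cases follow from Theorems A and B. The case $n=1$ is Nirenberg's example (see [BH1]). If $H$ is definite and $n\ge2$, the deformation extends to the sphere, and compact strictly pseudoconvex CR manifolds of dimension at least 5 are embeddable [BdM].

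Unlike the 2-pseudoconcave theorem, Theorem A does not extend to all closed submanifolds with the same Levi forms.

**Theorem C.** *For $n\ge2$, the Lorentzian hypersurface $\{|z|^2-|w|^2=1\}\subset\mathbb C^n\times\mathbb C$ has a smooth compactly supported family of CR structures $V_a$ through $V_0$ such that, for all small $a\neq0$, smooth CR functions do not separate points.*

Theorem B answers question 2, and Theorem C answers question 3 under either definition of flexibility. I do not know whether the half-space condition is necessary for every 1-pseudoconcave quadric.

**Sources of ideas.** For Theorem A we extend the deformation to a complex structure on a wedge. Extension to one side of a hypersurface goes back to Kiremidjian [Ki]. We use Andreotti–Vesentini estimates and, as in Webster [W], Newton's method on shrinking domains. Theorem B combines Hörmander's Gaussian quasimodes [Hö] with Nash's idea of cancelling an error by quadratic interactions of fast oscillations. The vector fields in Theorem C are of the kind used in [BH2].

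## 2. Preliminaries

We use the theorem of Boggess and Polking [BP]:

**(E)** A $C^1$ CR function on a 1-pseudoconcave generic $C^4$ submanifold of a complex manifold extends holomorphically to a neighbourhood.

The germ of the extension is unique. In particular, such CR functions satisfy unique continuation.

We also need a uniform version of the subelliptic estimate of [HN].

**Lemma 1.** *Let $L^0_1,\dots,L_n^0$ span a 1-pseudoconcave structure near a compact subset $K$ of Euclidean space. There is $k_1$ such that, uniformly for all fields $L_j$ that are $C^{k_1}$-close to $L_j^0$, involutive or not,*
$$\|u\|_{H^{1/2}}\le C\Big(\sum\|L_ju\|_{L^2}+\|u\|_{L^2}\Big),\qquad u\in C_c^\infty(K).\tag{1}$$

*Proof.* Consider the map $g\mapsto i\sum g^{jk}[L_j,\bar L_k]$ modulo $\operatorname{span}(L,\bar L)$, defined on Hermitian matrices. It maps the positive cone onto the whole real quotient. Otherwise a separating functional would give a semidefinite Levi form.

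The map is therefore surjective, and its kernel has a smooth positive section $g$, uniformly under perturbation. Integration by parts with this $g$ bounds $\sum\|\bar L_ju\|$ by the right side of (1).

The fields $L,\bar L$ and their brackets span the tangent space. For a bracket $Z=[X,Y]$, one integration by parts bounds $\langle Zu,(1-\Delta)^{-1/2}Zu\rangle$ by the square of the right side of (1). ∎

The usual commutator argument gives hypoellipticity and the estimate $\|u\|_{H^s}\le C_s(\sum\|L_ju\|_{H^s}+\|u\|_{L^2})$. Suppose $L^0$ comes from a connected noncompact generic submanifold. By (E) it has no nonzero compactly supported CR function. Rellich's lemma then removes the last term:
$$\|u\|_{H^s}\le C_s\sum\|L_ju\|_{H^s},\qquad \operatorname{supp}u\subset K.\tag{2}$$
This holds uniformly on a $C^{k(s)}$-neighbourhood of $L^0$.

## 3. Proof of Theorem A

Write $M=M_H$, $N=n+d$, $\zeta=(z,w)$, $x=\operatorname{Re}w$ and $y=\operatorname{Im}w-H(z)$. The exceptional unit covectors in (H) form a compact set. Taking a basis of $\mathbb R^d$ consisting of vectors close to $T$, we may assume that
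$$-H_\xi\text{ has at least two positive eigenvalues whenever }\xi\ne0\text{ and some }\xi_a\le0.\tag{3}$$

We describe almost complex structures by their $(0,1)$-fields $L_j=\partial_{\bar\zeta_j}+\varphi_j$, where $\varphi_j=\sum_l\varphi_j^l\partial_{\zeta_l}$. Let $\bar e^j$ be the dual $(0,1)$-forms. On $(0,q)$-forms with values in $\operatorname{span}(\partial_{\zeta_l})=\mathbb C^N$, put
$$D\Big(\sum u_I\bar e^I\Big)=\sum[L_j,u_I]\,\bar e^j\wedge\bar e^I,\qquad F(\varphi)_{ij}=[L_i,L_j].$$
Integrability means $F(\varphi)=0$. Componentwise,
$$DF(\varphi)=0,\qquad F(\varphi+\alpha)=F(\varphi)+D\alpha+Q(\alpha),\qquad Q(\alpha)_{ij}=[\alpha_i,\alpha_j].$$
Moreover $D^2$ is the bracket with $F(\varphi)$.

Fix $R$ with $\{(z,x)\in K,\ |y|\le1\}\subset\{|\zeta|<R\}$. Let $K'$ be a closed ball in $(z,x)$-space whose interior contains the projection of $\{|\zeta|\le R\}$. Fix $s_0>N+2$. Then fix $k\ge s_0+1$ so that (2) holds on $K'$, with $s=s_0$, in a $C^k$-neighbourhood of $V_0$.

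### 3.1. Extension to finite order

Along $M$, the bundle $V\oplus\operatorname{span}(\partial_{\bar w_a})$ has a unique frame $L_j$ as above. It satisfies $\varphi_j=0$ for $j>n$. Given $\ell$, put
$$\varphi^0=\chi(y)\sum_{|\gamma|\le\ell}\frac{(iy)^\gamma}{\gamma!}\,\partial_x^\gamma\varphi(z,x),$$
where $\chi=1$ near $0$ and $\chi=0$ for $|y|\ge1$.

In these coordinates $\partial_{\bar w}=\frac12(\partial_x+i\partial_y)$. Hence $F(\varphi^0)_{ij}=O(|y|^\ell)$ if $i>n$ or $j>n$. The other components vanish on $M$, because $V$ is involutive. By the Jacobi identity their $\bar w$-derivatives are $O(|y|^{\ell-1})$. Comparing Taylor coefficients in $y$ gives
$$F(\varphi^0)=O(|y|^\ell).\tag{4}$$
Any fixed $C^j$ norm of $\varphi^0$ is small if $V$ is close to $V_0$ in a sufficiently high norm.

### 3.2. A wedge, a weight and a metric

For small $A,\kappa_0>0$ and $0\le\kappa\le\kappa_0$, define
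$$t=\sum_a(y_a+A|y|^2),\qquad \psi_a=y_a+A|y|^2-\kappa t,\qquad b=R^2-|\zeta|^2,$$
$$\Omega_\kappa=\{b>0,\ \psi_1>0,\dots,\psi_d>0\}.$$
These domains decrease with $\kappa$, and $t\asymp|y|$ on them. Put
$$m=tb,\qquad \varpi=\prod_a(\psi_a/t),\qquad \varrho=\varpi m,\qquad \Psi=\log(\varpi m^{-3d}),$$
$$\mu=\sum_a1/\psi_a,\qquad \nu=\mu+1/b\le C/\varrho .$$

**Lemma 2.** *One can fix $A$ and $\kappa_0$ so that the following holds. For every $C^1$-small $\varphi$, the almost complex manifold $\Omega_\kappa$ has a complete Hermitian metric $\omega$ such that, uniformly in $\varphi$ and $\kappa$:*

*(a) $c\nu|v|^2\le\omega(v)\le C\nu^2|v|^2$;*

*(b) $d\omega$, $d\log m$ and $d\log\varpi$ are $\omega$-bounded;*

*(c) any $N-2$ eigenvalues of $i\partial\bar\partial\Psi$ with respect to $\omega$ have sum at least $3/N$.*

*The coefficients of $\omega$ involve $\varphi$ but not its derivatives.*

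*Proof.* Write $f''(v)$ for the Hermitian form of $i\partial\bar\partial f$ on $(1,0)$-vectors $v$. Put
$$s=\sum\psi_a=(1-d\kappa)t,\qquad \theta_a=\frac{d\psi_a(v)}{\psi_a},\qquad\theta=\frac{ds(v)}s,\qquad\xi_a=\frac1{\psi_a}-\frac{4d}s .$$
Then
$$\Psi''=\sum\xi_a\psi_a''-\sum|\theta_a|^2+4d|\theta|^2+3d\Big(\frac{-b''}b+\frac{|db(v)|^2}{b^2}\Big).\tag{5}$$
Since $\sum\xi_a\psi_a=-3d$, some $\xi_a$ is negative and $|\xi|\ge3d/s$. It follows that $|\xi|\asymp\mu$. By (3) and compactness, $-H_\xi/|\xi|$ has two eigenvalues at least $2c_0$, for a fixed $c_0>0$.

Choose a smooth $f\ge0$ with $f(r)=0$ for $r\ge2c_0$ and $r+f(r)\ge c_0$ for all $r$. Define $\Theta_\xi=|\xi|\,f(-H_\xi/|\xi|)$ by functional calculus, and put
$$\Gamma(v)=\Theta_\xi(dz(v))+4\sum|\theta_a-\theta|^2,\qquad \omega_1(v)=\nu|d\zeta(v)|^2+\sum|\theta_a|^2+\frac{|db(v)|^2}{b^2}.$$
Then $0\le\Gamma\le C\omega_1$. Since $\sum\psi_a(\theta_a-\theta)=0$, the rank of $\Gamma$ is at most $(n-2)+(d-1)=N-3$.

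We claim that $\Psi''+\Gamma\ge c\,\omega_1$. First,
$$-\sum|\theta_a|^2+4d|\theta|^2+4\sum|\theta_a-\theta|^2\ge\sum|\theta_a|^2 .$$
Next, for $\varphi=0$,
$$\sum\xi_a\psi_a''=-H_\xi(dz(v))+O(A+\kappa)\,\mu|dz(v)|^2+2A(1-d\kappa)\Big(\mu-\frac{4d^2}s\Big)|dy(v)|^2 .$$
Also $|dy(v)|^2\le2s^2\sum|\theta_a|^2$. For small $A$ and $\kappa_0$, the sum of $\Gamma$ and the first three terms of (5) is therefore at least
$$\tfrac12c_0|\xi|\,|dz(v)|^2+A\mu|dy(v)|^2+\tfrac12\sum|\theta_a|^2 .$$
This proves the claim for $\varphi=0$. A nonzero $\varphi$ adds an error $O(\|\varphi\|_{C^1})\,\nu|v|^2$, which is absorbed.

Put $\omega=c\,\omega_1+N\Gamma$. Then $\Psi''\ge\omega$ on $\ker\Gamma$, which has dimension at least 3, and $\Psi''\ge-\omega/N$ everywhere. This gives (c). Property (a) is clear.

The forms $d\log\psi_a$, $d\log t$ and $d\log b$ are $\omega$-bounded. This gives completeness and the last two bounds in (b). It also gives $|d\nu|_\omega+|d\xi|_\omega\le C\nu$. By (a), a Euclidean-bounded $j$-form has $\omega$-norm $O(\nu^{-j/2})$. Differentiating $\omega$ term by term now shows $|d\omega|_\omega\le C$. ∎

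By (a), a Euclidean-bounded tangent-valued 2-form is $\omega$-bounded. This applies to the Nijenhuis tensor and to the structure coefficients of the frame $L_j,\bar L_j$.

### 3.3. The basic estimate

Let $W=e^{-\sigma\Psi}=\varpi^{-\sigma}m^{3d\sigma}$ and $\|u\|^2=\int|u|_\omega^2\,W^{-2}dV_\omega$. We use the constant metric on the values $\mathbb C^N$. Let $\vartheta$ be the formal adjoint of $D$.

**Lemma 3.** *For large $\sigma$ and all compactly supported $(0,2)$-forms $u$ on $\Omega_\kappa$,*
$$c\sigma\|u\|^2\le\|Du\|^2+\|\vartheta u\|^2.\tag{6}$$

*Proof.* Write $O(1)$ for an operator of order zero whose norm is bounded independently of $\sigma$. Let $\Lambda$ be the adjoint of $\omega\wedge$.

On any almost Hermitian manifold, the Kähler identities hold up to terms of order zero bounded by $C|d\omega|_\omega$ (see [CW]). With $\nabla'=\partial+2\sigma\,\partial\Psi\wedge$, the weighted adjoints therefore satisfy
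$$\bar\partial^*=-i[\Lambda,\nabla']+O(1),\qquad \nabla'^*=i[\Lambda,\bar\partial]+O(1).$$
We also have $\nabla'\bar\partial+\bar\partial\nabla'=2\sigma\,\bar\partial\partial\Psi\wedge+O(1)$, the error being quadratic in the Nijenhuis tensor. The Bochner–Kodaira computation and Cauchy–Schwarz give
$$2\sigma\big\langle[-i\partial\bar\partial\Psi,\Lambda]u,u\big\rangle\le2\|\bar\partial u\|^2+2\|\bar\partial^*u\|^2+C\|u\|^2 .$$
On $(0,2)$-forms, the eigenvalues of the commutator on the left are the sums in Lemma 2(c). Finally, $D=\bar\partial+O(1)$. ∎

To avoid a loss of derivatives, we also use the operators
$$D_0u=\sum(L_ju_I)\,\bar e^j\wedge\bar e^I,\qquad\vartheta_0u=-i\Lambda\sum(\partial u_I+2\sigma u_I\,\partial\Psi)\wedge\bar e^I.$$
They satisfy $D_0=D+O(1)$ and $\vartheta_0=\vartheta+O(1)$, and their coefficients contain no derivatives of $\varphi$.

### 3.4. Newton's method

Let $|u|_j(\zeta)$ be the Euclidean $C^{j,1/2}$ norm of $u$ on the ball of radius $c\varrho(\zeta)$ about $\zeta$. For small $c$ this ball lies in $\Omega_\kappa$, and each of $\psi_a,t,b$ varies on it by a bounded factor.

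**Lemma 4.** *There are $\tau$ and $C$ with the following property. Let $0\le\kappa<\kappa+\delta\le\kappa_0$. Let $\varphi$ be small in $C^{k+1,1/2}(\mathbb C^N)$ and smooth on $\Omega_0$, with $|F(\varphi)|_k\le\varepsilon m^\tau$ on $\Omega_\kappa$. Then there is $\varphi'$, smooth on $\Omega_0$ and equal to $\varphi$ outside $\Omega_0$, such that*
$$\|\varphi'-\varphi\|_{C^{k+1,1/2}}\le C\delta^{-C}\varepsilon,\qquad |F(\varphi')|_k\le C\delta^{-C}\varepsilon^2m^\tau\quad\text{on }\Omega_{\kappa+\delta}.$$

*Proof.* Put $E=F(\varphi)$ and $\tau=3d\sigma+N$. The integer $\sigma\ge N$ is fixed below. Since $dV_\omega\le C\varrho^{-2N}dV$, a form of Euclidean size $O(\varrho^NW)$ has bounded norm. Hence $\|E\|\le C\varepsilon$.

*Solving the linear equation.* By (6), the form $\langle\vartheta_0u,\vartheta v\rangle+\langle D_0u,Dv\rangle$ is coercive for large $\sigma$, on the completion of the test forms in the graph norm. The Lax–Milgram lemma gives $u$ with $\|u\|\le C\varepsilon$ and
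$$E=D\alpha+\vartheta\beta,\qquad \alpha=\vartheta_0u,\quad\beta=D_0u .$$
This is an elliptic system for $u$ with scalar principal part. Its coefficients involve at most one derivative of $\varphi$. Their local $C^{k,1/2}$ norms, and the inverse ellipticity constant, are bounded by $C_\sigma$ times a fixed power of $1/\varrho$. Rescaled interior Schauder estimates give
$$|\alpha|_{k+1}+|\beta|_{k+1}+|G|_k\le C\varepsilon\varrho^{-p}W,\qquad G:=\vartheta\beta=E-D\alpha.\tag{7}$$

Since $DE=0$, we have $DG=-D^2\alpha$. Also $\vartheta G=(D^2)^*\beta$. The operator $D^2$ has order one. Its leading coefficients are linear in $E$, and its lower coefficients are linear in the first derivatives of $E$. Thus
$$|DG|_{k-1}+|\vartheta G|_{k-1}\le C\varepsilon^2\varrho^{-p}m^\tau W.\tag{8}$$
Schauder estimates for $D\vartheta+\vartheta D$ also give
$$|G|_k\le C\varrho^{-p}\big(\|G\|_{L^2(B)}+\|(DG,\vartheta G)\|_{C^{k-1,1/2}(B)}\big),\tag{9}$$
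with Euclidean norms on the doubled ball $B$. We take one exponent $p$ for (7)–(9). **It does not depend on $\sigma$**, although the constants do.

*The remainder $G$ is quadratically small.* Put $P=p+N$ and $w_\eta=\varpi^Pm^P(m+\eta)^{-2P}$ for $\eta>0$. By (7), $\|w_\eta G\|<\infty$. By Lemma 2(b), $|d\log w_\eta|_\omega\le CP$, independently of $\eta$ and $\sigma$.

Now fix $\sigma\gg P^2$. By completeness, (6) applies to $w_\eta G$, and the terms containing $dw_\eta$ are absorbed. Letting $\eta\to0$ and using (8), we obtain
$$\|\varpi^Pm^{-P}G\|\le C\|\varpi^Pm^{-P}(DG,\vartheta G)\|\le C\varepsilon^2 .$$
On $\Omega_{\kappa+\delta}$ we have $\varpi\ge\delta^d$. Since $P-p+3d\sigma=\tau$, estimate (9) gives $|G|_k\le C\delta^{-C}\varepsilon^2m^\tau$ there. By (7), the same bound holds for $Q(\alpha)$. It therefore holds for $F(\varphi-\alpha)=G+Q(\alpha)$.

*Cutting off.* Put $\varphi'=\varphi-\alpha\prod_a\chi_1(\psi_a/\delta t)$, where $\chi_1=0$ on $(-\infty,\frac12]$ and $\chi_1=1$ on $[1,\infty)$. The support of the correction meets $\partial\Omega_\kappa$ only where $m=0$. Its local $C^{k+1,1/2}$ norms are at most $C\delta^{-C}\varepsilon m^2$, provided $\sigma$ was also taken large compared with $k$. So it extends by zero, with the stated bound. ∎

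Take $\ell=\tau+k+1$ in (4). Then $|F(\varphi^0)|_k\le\varepsilon_0m^\tau$ on $\Omega_0$, where $\varepsilon_0\to0$ as $V\to V_0$ in some $C^{k'}$.

Iterate Lemma 4 with $\delta_j=2^{-j-1}\kappa_0$. The errors satisfy $\varepsilon_{j+1}\le C^{j+1}\varepsilon_j^2$. If $\varepsilon_0$ is small, the corrections therefore have a small convergent sum.

The limit $\varphi$ is small in $C^{k+1,1/2}$, equals $\varphi^0$ on $M$, and vanishes for $|\zeta|\ge R$. It is integrable on $\Omega_{\kappa_0}$. Hence it is integrable near each translate
$$M_r=\{y=(r,\dots,r)\},\qquad r>0.$$
By the Newlander–Nirenberg theorem in Hölder classes [W], there are holomorphic charts of class $C^{k+1}$ near $M_r$.

### 3.5. Continuation to the edge

Identify $M_r$ with $M$ by translation. The induced structures $V^{(r)}$ are $C^k$-close to $V_0$ and equal to $V_0$ outside $K'$. They equal $V_0$ for large $r$, and they tend to $V$ as $r\to0$.

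Fix a coordinate $\zeta_j$. Let $I$ be the set of $r>0$ for which some $C^2$ function $u_r$, supported in $K'$, makes $\zeta_j+u_r$ a CR function on $M_r$. The set $I$ contains all large $r$.

*$I$ is open.* By (E), $\zeta_j+u_r$ extends holomorphically near $M_r$. In particular $u_r\in C^{k+1}$. Near $\partial K'$ the complex structure is standard, and by uniqueness the extension equals $\zeta_j$ there. Restrict the extension to nearby translates over $K'$, and continue it by $\zeta_j$ outside $K'$.

*$I$ is closed in $(0,\infty)$.* By (2), the $u_r$ are bounded in $H^{s_0}$, so they are precompact in $C^2$.

Thus $I=(0,\infty)$. The same compactness as $r\to0$ gives a $V$-CR function $\zeta_j+u_j$ with $\operatorname{supp}u_j\subset K'$. It is smooth by hypoellipticity. By (2), $u_j$ is $C^2$-small, and $u_j\to0$ in $C^\infty$ as $V\to V_0$. So $\Phi_V=(\zeta_j+u_j)_j$ is the required embedding.

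Given a CR function $f$ on $M$, extend it to $\tilde f$ by (E) and take $\tilde f\circ\Phi_V$. This proves Theorem A. ∎

### 3.6. A local version

**Proposition.** *Suppose the Levi form of a smooth generic $M\subset\mathbb C^{n+d}$ satisfies (H) at a point. Then that point has a neighbourhood $U$ such that every sufficiently small deformation supported in $U$ has a CR embedding into $\mathbb C^{n+d}$ that is close to the inclusion and equal to it outside $U$.*

*Proof.* Write $M$ locally as $\operatorname{Im}w=H(z)+(\text{terms of weight}\ge3)$, where $z$ has weight 1 and $\operatorname{Re}w$ has weight 2. Rescale parabolically, and cut off the remainder outside the ball of radius 2. The resulting graph $M'$ is a small compactly supported deformation of $M_H$.

Let $U$ be the unit ball. Theorem A embeds every small deformation of $M'$ supported in $U$. By unique continuation, the embedding agrees with the inclusion of $M'$ outside $U$. By (2), it is close to that inclusion. Now glue it to the inclusion of $M$. ∎

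## 4. Proof of Theorem B

### 4.1. Setting

Put $q=d+4=\dim M$. In local coordinates $(z,x)\in\mathbb C^2\times\mathbb R^d$, the structure $V_0$ is spanned by commuting fields $\partial_{\bar z_j}+a_j^0\cdot\partial_x$, $j=1,2$. We identify $\mathbb C^d$-valued functions with vector fields in the $x$-directions.

For a pair $a=(a_1,a_2)$, put $L_j=\partial_{\bar z_j}+a_j\cdot\partial_x$ and $F(a)=[L_1,L_2]$. If $F(a)=0$, these fields span a CR structure. We have
$$F(a+b)=F(a)+Db+Q(b),\qquad Db=[L_1,b_2]-[L_2,b_1],\qquad Q(b)=[b_1,b_2].$$
For a pair $\gamma$ of scalar functions, put $D'\gamma=(L_1+\operatorname{div}a_1)\gamma_2-(L_2+\operatorname{div}a_2)\gamma_1$. Then
$$\int(\gamma_2L_1f-\gamma_1L_2f)=-\int f\,D'\gamma\tag{10}$$
for compactly supported $\gamma$.

Diagonalize one Levi form, and choose $dx_1,\dots,dx_d$ all close to its codirection. For $a$ near $a^0$ we then have, near the origin,
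$$\tfrac i2dx_l([\bar L_1,L_1])\ge c>0,\qquad \tfrac i2dx_l([\bar L_2,L_2])\le-c\qquad(1\le l\le d).\tag{11}$$
Shrink $U$ to a small ball $B_{3R_0}$ about the origin. Regard it as a subset of a torus, and extend $a^0$ smoothly.

Call a smooth $a$ *$\lambda$-admissible* if $a-a^0$ has compact support in $U$ and
$$\|a-a^0\|_{C^{k_0}}\le\delta_0,\qquad \|a\|_{C^{k_0+j}}\le A_j\lambda^j\quad(j\ge0).$$
Here $k_0=\max(k_1,3q)$, and $\delta_0$ is so small that (1) and (11) hold near $\overline U$. The constants $A_j$ are fixed in §4.5. We extend $F(a)$ by zero outside $U$.

From now on $a$ is $\lambda$-admissible, and $m$ and $S$ are large integers. Constants $C$, and the lower bound required of $\lambda$, may depend on $m$, $S$ and $(A_j)$. They do not depend on $a$, and $C$ does not depend on $\lambda$.

### 4.2. A parametrix

Put $w(\eta)=\langle\eta\rangle^s\langle\eta/\lambda\rangle^S$ and $\|u\|_{s,S}=\|w\hat u\|_{\ell^2}$. We write $\|u\|_s$ when $S$ is understood.

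For $|s|\le q$ and either sign of $S$, the mean value theorem and Peetre's inequality give
$$|w(\eta+\eta')-w(\eta)|\le C\,w(\eta)\langle\eta\rangle^{-1}\langle\eta'\rangle^{q+1}\langle\eta'/\lambda\rangle^{|S|}.$$
Put $[g]=\max_{j\le|S|}\lambda^{-j}\|g\|_{C^{2q+2+j}}$, and let $w(\partial)$ be the Fourier multiplier with symbol $w$. Young's inequality gives
$$\|gu\|_{s}\le C[g]\,\|u\|_s,\qquad \|[w(\partial),g]u\|_{L^2}\le C[g]\,\|u\|_{s-1}.\tag{12}$$

**Lemma 5.** *Let $P\in\{D,D'\}$ and $s\in\{-\frac12,-q\}$. Let $B\subset B'\subset U$ be concentric balls whose radii differ by $r\ge1/\lambda$. There are linear maps $T$ and $K$, taking functions supported in $B$ to functions supported in $B'$, such that*
$$E=PTE+KE,\qquad \|TE\|_{s+1/2}+\|KE\|_{s+1/2}\le Cr^{-3q}\|E\|_s .$$

*Proof.* Fix $\chi_0$ equal to 1 on $U$ and supported where (1) holds. The transpose $P^th$ equals $(L_2h,-L_1h)$ up to terms of order zero. Apply (1) to $\chi_0w(\partial)h$, with indices $(-s-\frac12,-S)$, and use (12). This gives
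$$\|\chi_0h\|_{-s,-S}\le C\big(\|P^th\|_{-s-1/2,-S}+\|h\|_{-s-1/2,-S}\big).$$
So the functional $(P^th,h)\mapsto\int E\cdot h$ is bounded. The Riesz theorem gives $E=P\psi+e$, where $\psi$ and $e$ are linear in $E$ and $\|\psi\|_{s+1/2}+\|e\|_{s+1/2}\le C\|E\|_s$.

Take a cutoff $\chi$ equal to 1 on $B$ and supported in $B'$, with $[\chi]+[\nabla\chi]\le Cr^{-3q}$. Put $TE=\chi\psi$ and $KE=\chi e-[P,\chi]\psi$. ∎

### 4.3. Waves

Put $\rho=\lambda^{-1/(30q^2)}$, and let $e_1,\dots,e_d$ be the standard basis of $\mathbb C^d$.

**Lemma 6.** *Let $\lambda$ be large, let $B\subset U$ be a ball of radius $\rho$, and let $1\le l\le d$. There are pairs $b$ and $\gamma$ supported in $B$ such that:*

*(a) $\|b\|_{0,S+1}+\|\gamma\|_{0,S+1}\le C$, and their $L^2$ norms are bounded independently of $m$ and $S$;*

*(b) $\|Db\|_{L^2}+\|D'\gamma\|_{L^2}\le\lambda^{-m}$;*

*(c) $\big|(2i\lambda)^{-1}\int Q(b)-e_l\big|+\big|\int(\gamma_2b_1-\gamma_1b_2)-e_l\big|\le\lambda^{-1/10}$.*

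*Proof.* In this proof, the norms have second index $S+1$.

*Gaussians.* Centre the real coordinates $X$ at a point of $\frac12B$. Let $\eta$ be the real covector with $x$-part $dx_l$ that annihilates $L_1$ and $L_2$ there.

Write $L_1=v(X)\cdot\partial_X$, $v_0=v(0)$ and $f=-\nabla(\eta\cdot v)(0)$. By (11), the number $\theta=\operatorname{Im}(f\cdot\bar v_0)/|v_0|^2$ is positive. The vectors $\operatorname{Re}v_0$ and $\operatorname{Im}v_0$ are independent, and $(f-i\theta v_0)\cdot\bar v_0$ is real. So there is a real symmetric matrix $Z$ with $(Z+i\theta)v_0=f$. The phase
$$\phi_+=\eta\cdot X+\tfrac12(Z+i\theta)X\cdot X$$
satisfies $L_1\phi_+=O(|X|^2)$ and $\operatorname{Im}\phi_+\ge c|X|^2$.

The opposite sign in (11) gives a phase $\phi_-$ with the same properties for $L_2$ and with linear part $-\eta\cdot X$. Put
$$g_\pm=\lambda^{q/4}\chi(\lambda^{1/3}X)\,e^{i\lambda\phi_\pm},$$
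where $\chi$ is a cutoff equal to 1 near $0$. The Gaussian integral $\int g_+g_-$ is bounded away from zero. We normalize it to be 1.

Choose at least $c\rho\lambda^{1/3}$ such pairs $g^i_\pm$ with disjoint supports in $\frac12B$. For a *real* unit vector $(t_i)$, put $G_\pm=\sum t_ig^i_\pm$. Then $\int G_+G_-=1$.

Let $h$ be one of $G_+,L_1G_+$ (upper sign below) or $G_-,L_2G_-$ (lower sign). Direct differentiation gives
$$\|h\|_{0,2S+2}\le C,\qquad\|(\partial_{x_l}\mp i\lambda)h\|_{L^2}\le C\lambda^{1/2}.$$
Hence $\|h\|_{H^{-1}}\le C\lambda^{-1/2}$. By Cauchy–Schwarz, $\|h\|_{-1/2}\le C\lambda^{-1/4}$.

The pairs $b^0=(G_-e_l,G_+e_l)$ and $\gamma^0=(0,G_+)$ therefore satisfy (a). They satisfy (c) with error $O(\lambda^{-1/2})$, and
$$\|Db^0\|_{-1/2}+\|D'\gamma^0\|_{-1/2}\le C\lambda^{-1/4}.$$

*Correction.* Put $J=30q(m+1)$. Apply Lemma 5 successively $J$ times, with $s=-\frac12$ and $r=\rho/2J$. This defines $E_0=Db^0$ and $E_{j+1}=K_jE_j$. Do the same starting from $D'\gamma^0$.

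We require the Fourier coefficients of $E_1,\dots,E_J$, in both sequences, to vanish at all frequencies of size at most $\rho^{-8q}$. These are at most $C\lambda^{8/30}$ real linear conditions on $(t_i)$. This is fewer than the number of unknowns, so a unit solution exists. For this solution,
$$\|E_{j+1}\|_{-1/2}\le\rho^{4q}\|E_{j+1}\|_0\le C\rho^q\|E_j\|_{-1/2}.$$

Put $b=b^0-\sum_{j<J}T_jE_j$, and define $\gamma$ in the same way. Then $Db=E_J$, and likewise for $\gamma$, which gives (b). Also
$$\|b-b^0\|_0+\|\gamma-\gamma^0\|_0\le C\rho^{-3q}\lambda^{-1/4}\le\lambda^{-1/5}.$$
In particular $\|Q(b)-Q(b^0)\|_{L^1}\le C\lambda^{4/5}$. So (a) and (c) hold. ∎

Partition the torus into cubes $I$ of side comparable to $\rho$, each containing $d+1$ disjoint balls of radius $\rho$. In each cube $I\subset U$, use $d$ of these balls for waves $b_{I,1},\dots,b_{I,d}$ given by Lemma 6. Use the last ball for a *test pair* $(b_I,\gamma_I)$ with $l=1$. By (a), every one of these waves satisfies
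$$\|Q(b)\|_{L^1}\le C\lambda,\qquad|\widehat{Q(b)}(\eta)|\le C\lambda\langle\eta/\lambda\rangle^{-S}.\tag{13}$$

### 4.4. Cancelling an error

**Lemma 7.** *There is $\beta=\beta(q)>0$ with the following property. For large $\lambda$, every $E$ supported in $B_R$, with $R\le\frac52R_0$, can be written as*
$$E=D\psi+\sum c_{I,l}\,Q(b_{I,l})+E',$$
*where*
$$\|\psi\|_{-q}+\sum|c_{I,l}|\le\lambda\|E\|_{-q},\qquad\|E'\|_{-q}\le\lambda^{-m}\|E\|_{-q}.$$
*The functions $\psi$ and $E'$, and the waves that occur, are supported in $B_{R+\lambda^{-\beta}}$.*

*Proof.* Put $\nu=\rho^{-1/(2q)}$ and $r=\rho^{1/(24q^2)}$. Apply Lemma 5 with $s=-q$. Let $v$ be a mollification of $KE$ at scale $1/\nu$, and put $Y=\|KE\|_{-q+1/2}$. Then
$$\|KE-v\|_{-q}\le C\nu^{-1/2}Y,\qquad\|v\|_0\le C\nu^qY.$$

By Lemma 6(c), we can solve $\sum_lc_{I,l}\int Q(b_{I,l})=\int_Iv$ for each $I$, with $\sum|c_{I,l}|\le C\lambda^{-1}\|v\|_{L^1}$. Put $v'=v-\sum c_{I,l}Q(b_{I,l})$.

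The function $v'$ has mean zero on every cube, and $\|v'\|_{L^1}\le C\|v\|_0$. We use this for $|\eta|\le\lambda$. For $|\eta|>\lambda$ we use (13) and $\rho|\eta|\ge1$. In both cases
$$|\widehat{v'}(\eta)|\le C\rho\,\langle\eta\rangle\langle\eta/\lambda\rangle^{-S}\|v\|_0 .$$
Since $\sum\langle\eta\rangle^{2-2q}<\infty$, it follows that $\|v'\|_{-q}\le C\rho\|v\|_0$.

The new remainder $(KE-v)+v'$ therefore has norm at most
$$Cr^{-3q}(\nu^{-1/2}+\rho\nu^q)\|E\|_{-q}\le C\rho^{1/(8q)}\|E\|_{-q}.$$
Its support has grown by at most $2r$. Repeat this a number of times depending only on $m$ and $q$, and define $\beta$ by $\lambda^{-\beta}=r^{1/2}$. ∎

**Lemma 8.** *Let $m\ge1000qk_0$ and $\lambda\ge\lambda_0(m)$. Put $\varepsilon=\lambda^{-m}$ and $\Lambda=\lambda^{5/4}$. Suppose that $\|F(a)\|_{L^2}\le\varepsilon$ and $\operatorname{supp}(a-a^0)\subset B_R$, where $R_0\le R\le2R_0$. Then there is a smooth $h$, supported in $B_{R+3\lambda^{-\beta}}$, such that:*

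*(a) $\|h\|_{C^j}\le C_j\Lambda^j\varepsilon^{0.47}$ for all $j$, with $C_j$ independent of $m$ and of $(A_i)$;*

*(b) $\|F(a+h)\|_{L^2}\le\varepsilon^{1.4}$;*

*(c) $|h-\varepsilon^{1/2}b_I|\le\varepsilon^{0.9}$ on the test ball of each cube $I$ that meets $B_{R_0}$.*

*Proof.* Take $S=20m$. Admissibility gives $\|F(a)\|_{0,100S}\le C$. By interpolation, $\|F(a)\|_{0,S}\le C\varepsilon^{0.99}$. Put
$$E=-F(a)-\varepsilon\sum_IQ(b_I),$$
summing over the cubes that meet $B_{R_0}$. By (13), $\|E\|_{-q}\le\varepsilon^{0.98}$. Apply Lemma 7 to $E$. With any choice of complex square roots, put
$$u=\sum\sqrt{c_{I,l}}\;b_{I,l}+\varepsilon^{1/2}\sum b_I,\qquad h^0=\psi+u .$$
The waves have disjoint supports, so $F(a)+D\psi+Q(u)=-E'$. Hence
$$F(a+h^0)=-E'+Du+\big(Q(u+\psi)-Q(u)\big).$$
We have $\|\cdot\|_{C^1}\le C\|\cdot\|_{H^q}\le C\lambda^{2q}\|\cdot\|_{-q}$. Lemmas 6 and 7 therefore give
$$\|\psi\|_{C^1}\le\varepsilon^{0.97},\quad\|u\|_{C^1}\le\varepsilon^{0.48},\quad\|Du\|_{L^2}\le\varepsilon^{1.48},\quad\|E'\|_{L^2}\le\varepsilon^{1.9}.$$
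Thus $\|F(a+h^0)\|_{L^2}\le C\varepsilon^{1.45}$.

It remains to smooth $h^0$. Let $\Pi$ be the projection onto frequencies of size at most $\Lambda$. Then
$$\|(1-\Pi)h^0\|_{C^1}\le C\lambda^{2q-(S-2q)/4}\|h^0\|_{-q}\le\varepsilon^3 .$$
Let $\chi$ equal 1 on $B_{R+2\lambda^{-\beta}}$, which contains $\operatorname{supp}h^0$, and let it be supported in $B_{R+3\lambda^{-\beta}}$. Put $h=\chi\,\Pi h^0$. Then $\|h-h^0\|_{C^1}\le\varepsilon^2$, which gives (b) and (c). Bernstein's inequality gives (a). ∎

### 4.5. The limit structure

Put $A_j=\|a^0\|_{C^{k_0+j}}+C_{k_0+j}$. Start from $a^{(1)}=a^0$, with $m_1$ large and then $\lambda_1\ge\lambda_0(m_1)$ large. Use Lemma 8 to define
$$a^{(i+1)}=a^{(i)}+h_i,\qquad\lambda_{i+1}=\lambda_i^{5/4},\qquad\varepsilon_i=\lambda_i^{-m_i}.$$
Here $m_{i+1}=m_i+1$ if $\lambda_{i+1}\ge\lambda_0(m_i+1)$, and $m_{i+1}=m_i$ otherwise.

The hypotheses of Lemma 8 persist:

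- The error bound holds because $1.4\,m_i\ge\frac54(m_i+1)$.
- The supports stay in $B_{2R_0}$ because $\sum\lambda_i^{-\beta}$ is small.
- Admissibility follows from Lemma 8(a), because $\sum\lambda_{i+1}^{k_0}\varepsilon_i^{0.47}$ is small.

Since $m_i\to\infty$, Lemma 8(a) shows that $a^{(i)}$ converges in $C^\infty$. The limit $a^\infty$ satisfies $F(a^\infty)=0$. By the choice of $m_1$ and $\lambda_1$, we can make $a^\infty-a^0$ as small as we wish in any given $C^j$ norm.

Let $f$ be a $C^1$ CR function for $a^\infty$, defined near a point $p\in B_{R_0}$. At stage $i$, let $(b,\gamma)$ be the test pair of a cube containing $p$, and let $L_j$ be the fields of $a^{(i)}$. Then
$$L_jf=-(a_j^\infty-a_j^{(i)})\cdot\partial_xf .$$
By Lemma 8(a), Lemma 8(c) and $\varepsilon_{i+1}\le\varepsilon_i^{5/4}$, on the test ball we have
$$a^\infty-a^{(i)}=\varepsilon_i^{1/2}b+O(\varepsilon_i^{0.58}).$$
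Insert this in (10). Lemma 6(a) and (b) give
$$\varepsilon_i^{1/2}\int(\gamma_2b_1-\gamma_1b_2)\cdot\partial_xf=O(\varepsilon_i^{0.58}),$$
with a constant independent of $i$.

The functions $\gamma_2b_1-\gamma_1b_2$ are bounded in $L^1$. Their supports shrink to $p$, and their integrals tend to $e_1$. Dividing by $\varepsilon_i^{1/2}$ and letting $i\to\infty$, we get $\partial_{x_1}f(p)=0$.

So no CR map is an immersion at any point of $B_{R_0}$. This proves Theorem B. ∎

## 5. Proof of Theorem C

Let $\Omega=\{|z|^2<1+|w|^2\}$ and $M=\partial\Omega$. The Levi form of $M$ has signature $(n-1,1)$.

The function $g(z_2)=\sin\frac1{3-z_2}$ is holomorphic in the disc $|z_2|<3$ and has infinitely many zeros there. Let $h\in C^\infty(\mathbb C)$ vanish near $0$ and equal $1/w$ for $|w|\ge1$. The commuting fields
$$\partial_{\bar z_1},\dots,\partial_{\bar z_n},\qquad L=\partial_{\bar w}-a\,h_{\bar w}(w)\,g(z_2)\,\partial_{z_1}$$
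define a complex structure near $\overline\Omega$ that is standard for $|w|\ge1$. The induced CR structures $V_a$ on $M$ form a smooth compactly supported family.

Let $a\neq0$ be small, and let $f$ be a smooth $V_a$-CR function. By Bochner's extension theorem on the balls $w=\text{const}$, $f$ extends smoothly to $\overline\Omega$, holomorphically in $z$. The function $Lf$ is holomorphic in $z$ and vanishes on $M$. So $Lf=0$.

Write $z=(u,z')$, where $z'=(z_2,\dots,z_n)$. For $j=0,1$ put
$$G_j(u,z',c)=\frac1{2\pi i}\oint_{|w|=R}f(u-c/w,z',w)\,w^{-j}\,dw,$$
with $R$ large in terms of $(u,z',c)$. These functions are entire, and $\partial_uG_1=-\partial_cG_0$.

For $(u,z')$ near $0$, the curve $w\mapsto(u-ah(w)g(z_2),z',w)$ lies in $\Omega$ and is holomorphic for the new structure. Cauchy's formula gives
$$G_0(u,z',ag(z_2))=0,\qquad G_1(u,z',ag(z_2))=f(u,z',0).$$
By analytic continuation, the first identity holds whenever $|z_2|<3$.

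Suppose $G_0\not\equiv0$, and write $G_0=c^kG$ with $G(\cdot,\cdot,0)\not\equiv0$. Then $G$ also vanishes on the graph $c=ag(z_2)$. So the entire function $G(u,z',0)$ vanishes whenever $g(z_2)=0$. These zeros accumulate at $z_2=3$, which forces $G(\cdot,\cdot,0)\equiv0$. This is a contradiction.

Hence $G_0\equiv0$ and $\partial_uG_1\equiv0$. So $f(z,0)$ does not depend on $z_1$. No smooth CR function separates the points $(\pm1,0,\dots,0)$ of $M$. ∎
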